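\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
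\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The de Rham theorem for the $\CI$-de Rham stack]
{An elementary proof of the de Rham theorem for the
\texorpdfstring{$\CI$}{C-infinity}-de Rham stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What are the functions on the $\CI$-de Rham stack of a derived manifold? A theorem of Taroyan says that they form the constant sheaf $\uR$ on the underlying space. We give a short proof which uses bump functions and the Leibniz rule in place of stalks, dimension theory and hypercompleteness. We also treat the variant in which functions are replaced by coherent cohomology in all degrees. It has a half-page proof once algebras of germs are admitted as test objects. Without them it fails under the continuum hypothesis, and so cannot be proved in ZFC.
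\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What is this note about?}
Our aim is to prove the de Rham theorem for singular differentiable spaces with as few tools as possible.

In algebraic geometry, the de Rham cohomology of a singular variety is computed on its formal neighbourhood in a smooth one \cite{Hartshorne}, or intrinsically from its nilpotent thickenings \cite{Grothendieck}. For zero sets of smooth functions such thickenings are too small. They give the wrong answer already for a convergent sequence in $\R$ \cite[Example 5.13]{Taroyan}.

Moerdijk--Reyes \cite{MR} introduced a weaker notion of nilpotence, adapted to smooth functions, and Borisov--Kremnizer \cite{BK} used it to define the $\CI$-de Rham stack $X^\dR$. The main abstract result of Taroyan's paper \cite[Theorem 7.20]{Taroyan} is that this stack recovers the constant sheaf for every derived manifold $X$, however singular.

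\subsection{What is done in this note?}
\subsubsection{The de Rham theorem}
In \cite[Construction 7.18]{Taroyan}, the $\CI$-de Rham cohomology of $X$ is defined as the sheaf of derived $\CI$-algebras $U\mapsto\CI(U^\dR)$ on the space $X(\R)$. We keep this definition and add no hypotheses.

\begin{theorem*}[\ref{thm:main}]
For every derived manifold $X$, the $\CI$-de Rham cohomology sheaf is naturally equivalent to the constant sheaf $\uR$. In particular, its cohomology is $H^*(X(\R),\uR)$.
\end{theorem*}

\subsubsection{Coherent cohomology}
The discussion in \cite{Taroyan} also suggests a second reading of the statement. The algebra $\CI(X^\dR)$ is a limit over test objects, and one can form that limit in complexes instead. The result $\RG(X^\dR,\Oc)$ may have cohomology in positive degrees. Here the choice of test objects matters. The argument in \cite{Taroyan} passes through local rings and their real Jacobson reductions. If one builds these into the definition, the second reading holds too.

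\begin{theorem*}[\ref{thm:germs}]
Admit algebras of germs as test objects, and extend $X^\dR$ to them by the real Jacobson reduction. Then the coherent cohomology of $X^\dR$ is naturally equivalent to $\RG(X(\R),\uR)$.
\end{theorem*}

Both results extend to all derived stacks (Corollary \ref{cor:stacks}). We do not prove the second reading with derived manifolds as the only test objects. If ZFC is consistent, no proof of it in ZFC exists, by the following result.

\begin{theorem*}[\ref{thm:CH}]
Assume the continuum hypothesis, and take only derived manifolds as test objects. If $X(\R)=\{0\}\cup\{1/j\}_{j\ge1}$, then $H^1(X^\dR,\Oc)\ne0$, whereas $H^1(X(\R),\uR)=0$.
\end{theorem*}

\subsection{Why another proof?}
The only earlier proof we know of is the one in \cite[\S 7]{Taroyan}. It reduces to stalks by means of covering dimension and hypercompleteness. It then shows that the de Rham construction preserves open embeddings, and that $\lim_{U\ni p}U^\dR$ is a point. From this it concludes that $\colim_{U\ni p}\CI(U^\dR)\simeq\R$. This last passage, from a limit of stacks to a colimit of functions, is not justified there. It is also not formal, since the same passage for complexes would contradict Theorem \ref{thm:CH}.

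We keep Taroyan's idea that the de Rham stack cannot distinguish a point from its thickenings. However, we apply it to one finitely presented thickening at a time. There it becomes the congruence \eqref{eq:key} between ordinary smooth functions, and the theorem follows by evaluating this congruence along a sequence. The argument is global. It needs no stalks, dimension theory, hypercompleteness or exchange of limits, and beyond calculus it rests on one lemma about bump functions.

\subsection{Contents and sources}
Section \ref{sec:review} recalls the definitions, and Section \ref{sec:main} contains the whole proof of the main theorem. The neighbourhoods $Z^\dagger$ used there, and the presentation of $X^\dR$ by neighbourhoods of diagonals, are due in the underived setting to Borisov--Kremnizer \cite[\S 3]{BK}. Lemma \ref{lem:small}(i) is a variant of \cite[Lemma 3]{BK}; we prove it by Whitney's classical construction of a function with a given zero set. Proposition \ref{prop:nbhd} is modelled on the description of formal completions by Koszul complexes in \cite[\S 6.7]{GR} and \cite[\S 7.1]{Nuiten}.

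Section \ref{sec:germs} and Appendix \ref{app:CH} concern the second reading and are not used in the main proof.

\subsection{Notational conventions}
Limits and colimits are taken in the sense of $\infty$-categories. For a smooth function $g$ on $\R^n$, we write $Z(g)$ for its zero set and $V(g)$ for its derived zero locus. An \emph{equation} of a closed set $Z\subseteq\R^n$ is a function $g\in\CI(\R^n)$ with $Z(g)=Z$.

\section{A review of derived manifolds and de Rham stacks}\label{sec:review}

\subsection{Derived manifolds}
A \emph{derived $\CI$-algebra} is a functor to spaces, preserving finite products, on the category of the manifolds $\R^n$ and smooth maps. \emph{Derived manifolds} form the opposite of the category of compact derived $\CI$-algebras. For $S=\Spec A$ we have $\CI(S)=A$ and $\Map(S,\R^n)=A^n$. We use three standard facts, for which see \cite[\S\S 3--4]{CS} and \cite[Chapter 4]{Steffens}.

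\begin{enumerate}[(a)]
\item\label{f:pres} The functor $\pi_0$ preserves colimits. Hence there is a presentation
\[
\pi_0A=\CI(\R^m)/(h_1,\dots,h_r),
\]
and for $S=V(h_1,\dots,h_r)$ it is the evident one. The space $S(\R)$ of real points is the zero set of $h=\sum h_i^2$, and $h=0$ in $\pi_0A$.
\item\label{f:loc} For $s\in\pi_0A$ there is a universal map $A\to A\{s^{-1}\}$ inverting $s$. On $\pi_0$ it adds a generator $y$ and the relation $ys=1$. In this way open subsets of $S(\R)$ are derived manifolds. For $S=\R^n$ one obtains the usual algebra of smooth functions on $\{s\neq0\}$.
\item\label{f:kos} The complex underlying $\CI(V(g))$ is the Koszul complex $\CI(\R^n)\xrightarrow{g}\CI(\R^n)$; see also \cite[Lemma 8.1]{Spivak}. So if $Z(g)$ is nowhere dense, $\CI(V(g))$ is the discrete algebra $\CI(\R^n)/(g)$.
\end{enumerate}

A \emph{prestack} $\Yc$ is a presheaf of spaces on derived manifolds. Its functions form the derived $\CI$-algebra $\CI(\Yc)=\lim_{S\to\Yc}\CI(S)$. This construction takes colimits of prestacks to limits.

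\subsection{de Rham stacks}
\begin{construction}[{\cite[\S 3]{BK}, \cite[Construction 6.1]{Taroyan}}]
Let $A^\red$ be the quotient of $\pi_0A$ by the ideal of all $s$ with $A\{s^{-1}\}=0$. The \emph{$\CI$-de Rham stack} of a derived manifold $X$ is given by
\[
X^\dR(\Spec A)=\Map(\CI(X),A^\red).
\]
\end{construction}

For a derived manifold $S=\Spec A$, we have $A\{s^{-1}\}=0$ exactly when $s$ vanishes on $S(\R)$. Indeed, if $s$ vanishes there, the relation $h+(ys-1)^2$ has no zeros and is a unit. Otherwise $A\{s^{-1}\}$ has a real point. Thus $A^\red$ consists of the restrictions to $S(\R)$ of smooth functions on $\R^m$. Embedding $X(\R)$ in $\R^n$ by \ref{f:pres}, we find that $X^\dR(S)$ is a set:
\begin{equation}\label{eq:points}
X^\dR(S)=\{\text{maps }S(\R)\to X(\R)\text{ which extend to smooth maps }\R^m\to\R^n\}.
\end{equation}

\section{The de Rham theorem}\label{sec:main}

\subsection{Small equations}
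We use the following property of smooth functions.
\begin{itemize}
\item[$(*)$] For any $v_1,v_2,\ldots\in\CI(\R^n)$ there are $\eta_i>0$ such that $\sum c_iv_i$ converges in $\CI(\R^n)$ whenever $|c_i|\le\eta_i$ for all large $i$.
\end{itemize}
It suffices to make the $C^i$-norm of $\eta_iv_i$ on the ball of radius $i$ at most $2^{-i}$.

\begin{lemma}\label{lem:small}
Let $Z\subseteq\R^n$ be closed.
\begin{enumerate}[(i)]
\item Let $h\in\CI(\R^m)$, and let $\varphi\colon\R^m\to\R^n$ be smooth with $\varphi(Z(h))\subseteq Z$. Then $Z$ has an equation $g$ with $g\circ\varphi\in(h)$.
\item Let $x_j\notin Z$ converge to a point of $Z$, and let $\varepsilon_j>0$ and $r\ge0$. Then $Z$ has an equation $g$ with $|\partial^\alpha g(x_j)|\le\varepsilon_j$ for all $j$ and all $|\alpha|\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose smooth functions $b_1,b_2,\ldots\ge0$ with supports disjoint from $Z$ and with no common zero outside $Z$. By $(*)$, the sum $g=\sum c_ib_i$ is an equation of $Z$ for all sufficiently small $c_i>0$.

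In (i), the function $b_i\circ\varphi$ vanishes near $Z(h)$, so it equals $hu_i$ with $u_i$ smooth. Take the $c_i$ so small that $\sum c_iu_i$ also converges.

In (ii), the support of $b_i$ contains $x_j$ for only finitely many $j$. Take $c_i$ so small that $c_i|\partial^\alpha b_i(x_j)|\le2^{-i}\varepsilon_j$ for these $j$ and all $|\alpha|\le r$.
\end{proof}

\subsection{Infinitesimal neighbourhoods}
\begin{definition}
For $Z\subseteq\R^n$, let $Z^\dagger(S)\subseteq\Map(S,\R^n)$ be the union of the components consisting of maps which send $S(\R)$ into $Z$.
\end{definition}

We order the ideals $(g)$ generated by equations of a closed set $Z$ by reverse inclusion. This poset is directed, since a product of equations is an equation.

\begin{proposition}\label{prop:nbhd}
If $Z\subseteq\R^n$ is closed and nowhere dense, then $Z^\dagger\simeq\colim_{(g)}V(g)$ as prestacks. Hence $\CI(Z^\dagger)$ is the discrete algebra $\lim_{(g)}\CI(\R^n)/(g)$.
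\end{proposition}
\begin{proof}
By \ref{f:kos}, the $V(g)$ are spectra of discrete quotients of $\CI(\R^n)$. So maps between them over $\R^n$ are unique, and they form a diagram over $Z^\dagger$. Fix $S=\Spec A$ and $a\in Z^\dagger(S)$. The fibre of $V(g)(S)\to Z^\dagger(S)$ over $a$ is the space $P_g$ of paths from $g(a)$ to $0$ in $A$. We must show that $\colim P_g$ is contractible.

By \ref{f:pres} and Lemma \ref{lem:small}(i), there is an equation $e$ of $Z$ with $e(a)=0$ in $\pi_0A$. In particular $P_e$ is nonempty. For any $g$, the transition map $V(g)\to V(eg)$ is induced by $(x,t)\mapsto(x,e(x)t)$, which carries the graph of $g$ to that of $eg$ and fixes the zero section. So $P_g\to P_{eg}$ is induced by multiplication by $e(a)$. This self-map of $A$ is null-homotopic, and hence so is $P_g\to P_{eg}$. The filtered colimit is therefore contractible.
\end{proof}

\subsection{Functions on the de Rham stack}
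A point $p\in X(\R)$ gives a map $*\to X^\dR$. Thus a function $f$ on $X^\dR$ has a value $f(p)\in\R$.

\begin{theorem}\label{thm:main}
Let $X$ be a derived manifold. Then $\CI(X^\dR)$ is discrete, and evaluation identifies it with the algebra of locally constant functions on $X(\R)$, naturally in $X$. Consequently, $U\mapsto\CI(U^\dR)$ is the constant sheaf $\uR$ on $X(\R)$, and its cohomology is $H^*(X(\R),\uR)$.
\end{theorem}
\begin{proof}
Evaluation is natural, so the second assertion follows from the first, applied to the open subsets of $X$. Put $Z=X(\R)\subseteq\R^n$. After replacing $Z$ with $Z\times\{0\}\subseteq\R^{n+1}$, we may assume that $Z$ is nowhere dense. Let $Z_k\subseteq(\R^n)^{k+1}$ be the diagonal copy of $Z$.

\smallskip\noindent\emph{Step 1: reduction to ordinary functions.}
By \eqref{eq:points}, the map $Z^\dagger(S)\to X^\dR(S)$ is a surjection onto a set. So $X^\dR$ is the colimit of its \v{C}ech nerve. The $k$-th term of the nerve consists of $k+1$ maps $S\to\R^n$ which induce the same map $S(\R)\to Z$. That is,
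\begin{equation}\label{eq:cech}
X^\dR\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}Z_k^\dagger.
\end{equation}
By Proposition \ref{prop:nbhd}, every $\CI(Z_k^\dagger)$ is discrete. Hence $\CI(X^\dR)$ is discrete, and it is the equalizer of $\CI(Z^\dagger)\rightrightarrows\CI(Z_1^\dagger)$. In particular, a function $f$ on $X^\dR$ is determined by its restrictions to the $V(g)$.

\smallskip\noindent\emph{Step 2: a congruence.}
Let $h$ be an equation of $Z$, and let $F\in\CI(\R^n)$ represent $f$ on $V(h)$. Then $F(p)=f(p)$ for $p\in Z$. Let $\gamma$ be any equation of the set $\{p\}$. The derived manifold $V(h,\gamma)$ has only the point $p$. By \eqref{eq:points}, its map to $X^\dR$ factors through $p\colon*\to X^\dR$, so $f$ is constant on it. This means that
\begin{equation}\label{eq:key}
F-F(p)=uh+v\gamma\qquad\text{for some }u,v\in\CI(\R^n).
\end{equation}

\smallskip\noindent\emph{Step 3: the values of $f$ are locally constant.}
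Otherwise there are points $x_j\to p$ in $Z$ with $d_j=|F(x_j)-F(p)|>0$. By Lemma \ref{lem:small}(ii), choose $\gamma$ with $|\gamma(x_j)|\le d_j/j$. Then \eqref{eq:key} gives $|v(x_j)|\ge j$, which contradicts the continuity of $v$.

\smallskip\noindent\emph{Step 4: if all values of $f$ vanish, then $f=0$.}
Let $g$ be an equation of $Z$. The function $q=e^{-1/g^2}$, extended by zero, is smooth and flat on $Z$. Take $h=qg$ in Step 2. Then $F$ also represents $f$ on $V(g)$, so it suffices to show that $F\in(g)$.

We claim that each derivative $\partial^\alpha(F/h)$, defined off $Z$, is bounded near each $p\in Z$. Suppose that it is unbounded along a sequence $x_j\to p$ with $x_j\notin Z$. By Lemma \ref{lem:small}(ii) and the Leibniz rule, we can choose $\gamma$ so that the derivatives of $\gamma/h$ of order at most $|\alpha|$ are bounded along this sequence. Since $F/h=u+v\cdot(\gamma/h)$ by \eqref{eq:key}, this is a contradiction.

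As $q$ is flat on $Z$, every derivative of $F/g=q\cdot(F/h)$ is therefore $O(|x-p|^2)$ at every $p\in Z$. Extended by zero, each of these derivatives is differentiable at the points of $Z$, with differential zero. So $F/g$ extends to a smooth function on $\R^n$, and $F\in(g)$.

\smallskip\noindent\emph{Step 5: every locally constant function occurs.}
Such a function extends to some $\Lambda\in\CI(\R^n)$ which is locally constant near $Z$. The difference $\Lambda(y)-\Lambda(x)$ vanishes near $Z_1$, so it is divisible by every equation of $Z_1$. Hence $\Lambda|_{Z^\dagger}$ lies in the equalizer of Step 1.
\end{proof}

\section{The de Rham theorem for coherent cohomology}\label{sec:germs}

In this section we enlarge the category of test objects so that the terms of \eqref{eq:cech} become representable. Germs of diagonals appear in this role in \cite{BK}, and in the analytic setting in \cite[Chapter II]{Scholze}. The resulting complex is a smooth form of the classical Alexander--Spanier complex (see \cite{Fuchssteiner} for manifolds), and we compute its cohomology in the usual way.

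\subsection{Germs as test objects}
For a locally closed set $Y\subseteq\R^N$, let $\Gc(Y)=\colim_{W}\CI(W)$, where $W$ runs over the open neighbourhoods of $Y$. Consider the following condition on a derived $\CI$-algebra $A$.
\begin{itemize}
\item[(N)] An element of $\pi_0A$ which is nonzero at every real point $A\to\R$ is invertible.
\end{itemize}
It clearly holds for $\Gc(Y)$. It also holds for compact algebras: in the notation of \ref{f:pres}, if $s$ has no zero on $S(\R)$, then $s^2+h$ has no zero on $\R^m$.

\begin{construction}
Let $\Tc$ be any small full subcategory of derived $\CI$-algebras which contains the compact algebras and all the $\Gc(Y)$, and whose objects satisfy (N). For $A\in\Tc$, the \emph{real Jacobson reduction} $A^{\R\mathrm J}$ is the quotient of $\pi_0A$ by the elements which vanish at all real points. We saw in Section \ref{sec:review} that $A^{\R\mathrm J}=A^\red$ for compact $A$. So the formula $X^\dR(A)=\Map(\CI(X),A^{\R\mathrm J})$ extends $X^\dR$ to $\Tc$. Put
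\[
\RG_\Tc(X^\dR,\Oc)=\lim_{A\in\Tc,\ x\in X^\dR(A)}A,
\]
where the limit is taken in commutative algebras in unbounded complexes.
\end{construction}

\begin{theorem}\label{thm:germs}
Let $X$ be a derived manifold. Then $U\mapsto\RG_\Tc(U^\dR,\Oc)$ is a sheaf on $X(\R)$, and the unit induces equivalences $\RG(U,\uR)\simeq\RG_\Tc(U^\dR,\Oc)$, naturally in $X$.
\end{theorem}
\begin{proof}
Let $A\in\Tc$ and let $W\subseteq\R^N$ be open. By \ref{f:loc} and (N), $\Map(\CI(W),A)$ is the union of the components of $A^N$ which send all real points of $A$ into $W$. Intersecting over $W\supseteq Y$, we see that $\Gc(Y)$ corepresents $Y^\dagger$ on $\Tc$.

Let $U$ be open in $Z=X(\R)\subseteq\R^n$, with diagonal copies $U_k$. Again by \ref{f:loc} and (N), $U^\dR(A)$ consists of the elements of $(A^{\R\mathrm J})^n$ with values in $U$. So $U^\dR\simeq\colim U_k^\dagger$, as in \eqref{eq:cech}. By the Yoneda lemma, $\RG_\Tc(U^\dR,\Oc)$ is the complex
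\[
\Gc(U_0)\xrightarrow{\delta}\Gc(U_1)\xrightarrow{\delta}\cdots,
\qquad
(\delta F)(x_0,\dots,x_{k+1})=\sum_i(-1)^iF(x_0,\dots,\widehat{x_i},\dots,x_{k+1}).
\]
This is $\Gamma(U,\Ac^\bullet)$, where $\Ac^k$ is the inverse image on $Z\cong Z_k$ of the sheaf of smooth functions on $(\R^n)^{k+1}$. The sheaves $\Ac^k$ admit partitions of unity on $U$, so they are acyclic there. The augmented complex $\uR\to\Ac^\bullet$ is exact, since its stalk at $p$ has the contracting homotopy $F\mapsto F(p,-,\dots,-)$. Thus $\Gamma(U,\Ac^\bullet)$ computes $\RG(U,\uR)$, compatibly with restriction. The equivalence is induced by the unit, so it is natural and multiplicative.
\end{proof}

\subsection{Derived stacks}
As in \cite[\S 7]{Taroyan}, both de Rham cohomology and constant sheaf cohomology are extended from derived manifolds to derived stacks by right Kan extension.

\begin{corollary}\label{cor:stacks}
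For every derived $\CI$-stack $\Xc$, the $\CI$-de Rham cohomology sheaf is the constant sheaf $\uR$, and $\RG_\Tc(\Xc^\dR,\Oc)\simeq\RG(\Xc,\uR)$.
\end{corollary}
\begin{proof}
The equivalences of Theorems \ref{thm:main} and \ref{thm:germs} are natural in $X$. Take their limits over all $X\to\Xc$.
\end{proof}

\appendix
\section{A counterexample under the continuum hypothesis}\label{app:CH}

Are the germs in Theorem \ref{thm:germs} necessary? For a prestack $\Yc$, let $\RG(\Yc,\Oc)=\lim_{S\to\Yc}\CI(S)$, where $S$ runs over derived manifolds only and the limit is taken in complexes. The uncountable limit in Proposition \ref{prop:nbhd} can then contain many elements which are not germs. We use such an element to build a cohomology class. The recursion is of the kind used by Marde\v{s}i\'c--Prasolov \cite{MP} to obtain a nonzero $\lim^1$; see \cite{BLH} for related phenomena in condensed mathematics.

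\begin{theorem}\label{thm:CH}
Assume the continuum hypothesis. Let $X$ be the derived zero locus of an equation of $Z=\{0\}\cup\{1/j\}_{j\ge1}\subseteq\R$. Then $H^1(X^\dR,\Oc)\ne0$, whereas $H^1(Z,\uR)=0$.
\end{theorem}
\begin{proof}
The second assertion holds because $Z$ is compact and totally disconnected. By Proposition \ref{prop:nbhd}, the complex $\RG(Z_k^\dagger,\Oc)$ lies in degrees $\ge0$ and has $H^0=\CI(Z_k^\dagger)$. So the spectral sequence of \eqref{eq:cech} embeds the first cohomology of
\[
\CI(Z^\dagger)\xrightarrow{\delta}\CI(Z_1^\dagger)\xrightarrow{\delta}\CI(Z_2^\dagger)
\]
into $H^1(X^\dR,\Oc)$. We construct a cocycle $c\in\CI(Z_1^\dagger)$ which is not a coboundary.

\smallskip\noindent\emph{Step 1: a family of coboundaries.}
Choose $\rho_j\in\CI(\R)$ equal to $1$ near $1/j$ and to $0$ near the rest of $Z$. By $(*)$, there are $\eta_j>0$ such that $F_a=\sum a_j\rho_j$ is smooth for every $a\in\prod_j[0,\eta_j]$. The function $\delta F_a(x,y)=F_a(y)-F_a(x)$ satisfies $\delta F_a(0,1/j)=a_j$.

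Let $G$ be an equation of $Z_1$. Each $\delta\rho_j$ vanishes near $Z_1$, so $\delta\rho_j/G$ is smooth. Applying $(*)$ to these quotients, we get numbers $\varepsilon_j(G)>0$ such that
\begin{equation}\label{eq:close}
|a_j-a_j'|\le\varepsilon_j(G)\text{ for all large }j
\quad\Longrightarrow\quad
\delta F_a\equiv\delta F_{a'}\pmod G.
\end{equation}

\smallskip\noindent\emph{Step 2: the recursion.}
By the continuum hypothesis, we can list all equations of $Z_1$ as $G_\alpha$ and all real sequences as $t^\alpha$, for $\alpha<\omega_1$. We choose closed intervals $I_j^\alpha\subseteq[0,\eta_j]$ of positive length such that
\begin{enumerate}[(i)]
\item if $\beta<\alpha$, then $I_j^\alpha\subseteq I_j^\beta$ for all large $j$;
\item $I_j^\alpha$ has length at most $\varepsilon_j(G_\alpha)$ and does not contain $t_j^\alpha$.
\end{enumerate}
Condition (ii) can always be met by shrinking, so we only need to arrange (i) for $\alpha>0$. Take a sequence $\beta_1\le\beta_2\le\cdots$ cofinal among the ordinals below $\alpha$. Let $m(j)$ be the largest $m\le j$ with $I_j^{\beta_1}\supseteq\dots\supseteq I_j^{\beta_m}$. By the inductive hypothesis $m(j)\to\infty$. So it suffices to take $I_j^\alpha$ inside $I_j^{\beta_{m(j)}}$.

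\smallskip\noindent\emph{Step 3: the cocycle.}
Pick $a^\beta\in\prod_jI_j^\beta$ for each $\beta$. By (i), (ii) and \eqref{eq:close}, the class of $\delta F_{a^\beta}$ modulo $G_\alpha$ is the same for all $\beta\ge\alpha$. These eventual values define an element
\[
c\in\lim_{(G)}\CI(\R^2)/(G)=\CI(Z_1^\dagger).
\]
Let $H$ be an equation of $Z_2$. By Proposition \ref{prop:nbhd}, the three face maps $V(H)\to Z_1^\dagger$ factor through a single $V(G)$. Hence $\delta c=\delta\delta F_{a^\beta}=0$ on $V(H)$, for large $\beta$. So $c$ is a cocycle.

\smallskip\noindent\emph{Step 4: it is not a coboundary.}
Suppose that $c=\delta b$ with $b\in\CI(Z^\dagger)$. The sequence $b(1/j)-b(0)$ equals $t^\alpha$ for some $\alpha$. Let $d_j>0$ be the distance from $t_j^\alpha$ to $I_j^\alpha$. The points $(0,1/j)$ lie outside $Z_1$ and converge to $(0,0)\in Z_1$. By Lemma \ref{lem:small}(ii), the set $Z_1$ has an equation $G$ with $|G(0,1/j)|\le d_j/j$.

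Both projections $V(G)\to Z^\dagger$ factor through a single $V(g)$. Let $B\in\CI(\R)$ represent $b$ on $V(g)$. Then $\delta B\equiv\delta F_{a^\beta}\pmod G$ for some $\beta>\alpha$. Evaluating at $(0,1/j)$ gives
\[
|t_j^\alpha-a_j^\beta|=O(d_j/j).
\]
But $a_j^\beta\in I_j^\alpha$ for all large $j$, so the left-hand side is eventually at least $d_j$. This is a contradiction.
\end{proof}

\end{document}
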